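\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teor}{Theorem}[section]
\newtheorem{defin}[teor]{Definition}
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{remark}
\newtheorem{osse}[teor]{Remark}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Weak solutions of a non-isothermal Cahn-Hilliard model:\\ finite energy data, Fourier's law\\ and the sharp growth of the heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a three-dimensional non-isothermal Cahn-Hilliard system based on a microforce balance. For the heat flux coefficient $k(\theta)=k_0+k_1\theta^\beta$, A.~Marveggio and G.~Schimperna obtained weak solutions when $5/3<\beta<2$, through formal estimates and weak sequential stability. By means of a time discretization, we construct global weak solutions for every $0\le\beta<10/3$, and also for the pure Fourier law. The initial data only need to have finite energy. The solutions conserve the energy and satisfy the entropy balance as an equality. The exponent $10/3$ is sharp: for $\beta>10/3$ there are data in the class of Marveggio and Schimperna for which no solution in their class exists, even locally in time. For $\beta=10/3$ we prove local existence, and global existence for small energy.
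\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K55; 35K41; 35D30; 80A22.

\section{Introduction}

This paper deals with the system
\begin{align}
&u_t=\Delta\chi,\label{eq1}\\
&\chi\theta=-\Delta u-\lambda\theta+f(u),\label{eq2}\\
&Q(\theta)_t+\theta(\chi+\lambda)\Delta\chi+\operatorname{div}\Big(k(\theta)\nabla\frac1\theta\Big)=0,\qquad Q(\theta)=\frac{\theta^2}{2},\label{eq3}
\end{align}
posed in a smooth, bounded and connected open set $\Omega\subset\mathbb R^3$. The unknowns are the order parameter $u$ of a binary mixture, the absolute temperature $\theta$, and the ratio $\chi$ between the chemical potential and the temperature. The function $f$ is the derivative of a potential such as $F(u)=\frac14(u^2-1)^2$, the constant $\lambda$ accounts for the latent heat, and $k(\theta)/\theta^2$ is the heat conductivity. The other physical constants have been set equal to $1$ by rescaling.

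The model belongs to a family derived by Miranville and Schimperna \cite{MiS} from the laws of Thermodynamics and Gurtin's balance of microforces \cite{Gu}, following earlier work of Alt and Paw\l ow \cite{AP}. Its analysis is due to Marveggio and Schimperna \cite{MaS}, who took
\begin{equation}\label{kbeta}
k(\theta)=k_0+k_1\theta^\beta,\qquad k_0,k_1>0 .
\end{equation}
For $0\le\beta<2$ they obtained ``entropy solutions'', for which \eqref{eq3} is replaced by an inequality and no energy balance is available. For $5/3<\beta<2$ they obtained weak solutions, which do satisfy \eqref{eq3}. Besides finite energy, they assumed $1/\theta_0\in L^1(\Omega)$ and $(f(u_0)-\Delta u_0)/\sqrt{\theta_0}\in L^2(\Omega)$. Their proofs consist of formal estimates and a compactness argument. They left open the construction of an approximation compatible with the estimates, as well as the case $\beta=2$, which is Fourier's law at high temperatures.

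We are not aware of a later improvement of these results. Local classical solutions of related models, in which the mass flux is the gradient of the chemical potential itself, are studied in \cite{DLSS,GGKT}. Brunk and Fritz \cite{BF} construct generalized solutions, with an energy defect measure, for a system in which the interfacial terms belong to the entropy.

We improve the existence theorems of \cite{MaS} in four respects.
\begin{itemize}
\item Global weak solutions exist for every $0\le\beta<10/3$. We also cover the pure Fourier law $k(\theta)=k_1\theta^2$. The solutions are limits of an explicit approximation scheme.
\item Finite energy of the data is enough, and $\theta_0$ may vanish on part of $\Omega$. The regularity found in \cite{MaS} is then gained for positive times. For data as in \cite{MaS} it holds up to $t=0$.
\item The solutions are continuous in the energy space, conserve the energy, and satisfy the local entropy balance as an equality.
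\item For every $\beta>10/3$, the existence statement of \cite{MaS} is false.
\end{itemize}
At $\beta=10/3$ our result is local in time unless the energy is small.

The test functions in our key estimate come from \cite[Subsec.~4.2.1]{MaS}. We apply the thermal one only at low temperatures, and control high temperatures by the energy; this is where the exponent $10/3$ appears. The estimate survives an implicit time discretization written in the variable $Q(\theta)$, because the numerical error acts as an additional entropy production. The restriction $\beta>5/3$ served in \cite{MaS} to exclude concentrations of $\theta^2$. Here we exclude them by comparing renormalized inequalities with the total energy inequality, in the spirit of Feireisl's variational solutions \cite{Fe}. A duality argument, similar to the one in \cite{PS}, rules out an initial layer. We also use classical devices from \cite{AL,BG,BS}.

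Section~\ref{sec:set} describes the problem and Section~\ref{sec:res} states the results. Section~\ref{sec:est} introduces the scheme and derives the estimates, and Section~\ref{sec:lim} contains the passage to the limit. The solvability of the scheme is proved in Section~\ref{sec:app}, and the nonexistence result in Section~\ref{sec:sharp}.

\section{Setting of the problem}\label{sec:set}

\subsection{Boundary and initial conditions}
Set $w=\chi+\lambda$ and, for $s>0$,
\begin{equation}\label{KGZ}
K(s)=\int_1^s\frac{k(r)}{r^2}\,dr,\qquad G(s)=\int_1^s\frac{k(r)}{r^3}\,dr,\qquad Z(s)=\int_1^s\frac{\sqrt{k(r)}}{r^2}\,dr .
\end{equation}
Then $k(\theta)\nabla\frac1\theta=-\nabla K(\theta)=-\theta\nabla G(\theta)$ and $k(\theta)|\nabla\frac1\theta|^2=|\nabla Z(\theta)|^2$. System \eqref{eq1}-\eqref{eq3} becomes
\begin{align}
&u_t=\Delta w,\qquad \theta w=-\Delta u+f(u),\label{CH}\\
&Q(\theta)_t+\theta w\Delta w=\Delta K(\theta).\label{heat}
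\end{align}
As in \cite{MaS}, we prescribe
\[
\partial_\nu u=\partial_\nu w=\partial_\nu K(\theta)=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0,\quad\theta(0)=\theta_0 .
\]

\subsection{Balance laws}
Smooth solutions conserve the mass $\io u$ and the internal energy
\[
E(u,\theta)=\io\Big(\frac12|\nabla u|^2+F(u)+Q(\theta)\Big).
\]
Dividing \eqref{heat} by $\theta$ gives the entropy balance
\begin{equation}\label{ent}
\theta_t+\Delta\Big(\frac{w^2}{2}-G(\theta)\Big)=|\nabla w|^2+|\nabla Z(\theta)|^2 .
\end{equation}

\section{Main results}\label{sec:res}

Function spaces are over $\Omega$ unless otherwise indicated. We write $\|\cdot\|_p$ for the norm of $L^p$, $\|\cdot\|=\|\cdot\|_2$, and $W=\{v\in H^2:\partial_\nu v=0\}$. Positive and negative parts are $v^\pm=\max\{\pm v,0\}$. We fix $C_\Omega$ such that
\begin{equation}\label{COm}
\|\nabla v\|_6^2\le C_\Omega\|\Delta v\|^2\qquad\forall v\in W .
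\end{equation}

\subsection{Assumptions on coefficients and data}
\begin{itemize}
\item[(A1)] $F\in C^2(\mathbb R)$, $F\ge0$, and $f=F'$ satisfies $-\omega\le f'(s)\le C(1+s^2)$ for some $\omega,C>0$.
\item[(A2)] $k$ is continuous and nondecreasing on $(0,\infty)$, with
\[
\inf_{0<s\le1}\frac{k(s)}{s^2}>0,\qquad \ell:=\limsup_{s\to\infty}\frac{k(s)}{s^{10/3}}<\infty .
\]
\item[(A3)] $u_0\in H^1$, $\theta_0\in L^2$, $\theta_0\ge0$ and $\theta_0\not\equiv0$. We set $E_0=E(u_0,\theta_0)$.
\end{itemize}
The next condition is only needed for regularity up to $t=0$.
\begin{itemize}
\item[(A4)] $\theta_0>0$ a.e., $K^-(\theta_0)\in L^1$, and there is $w_0$ with $\sqrt{\theta_0}\,w_0\in L^2$ such that
\[
\io\theta_0w_0\,\zeta=\io\big(\nabla u_0\cdot\nabla\zeta+f(u_0)\zeta\big)\qquad\forall\zeta\in H^1 .
\]
\end{itemize}
For $k$ as in \eqref{kbeta}, $K^-(\theta_0)\in L^1$ is equivalent to $1/\theta_0\in L^1$. Hence (A3)-(A4) are the hypotheses of \cite{MaS}, with $\Delta u_0$ understood as the Neumann Laplacian.

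\subsection{Weak formulation}
\begin{defin}\label{def}
Let $0\le a<T<\infty$ and $I=(a,T)$. A \emph{weak solution on $[a,T]$} with data $(u_a,\theta_a)\in H^1\times L^2$ is a triple $(u,w,\theta)$ with $\theta>0$ a.e.\ and
\begin{gather*}
u\in H^1(I;L^2)\cap L^\infty(I;H^1)\cap L^2(I;W),\qquad w\in L^2(I;W),\qquad\theta\in L^\infty(I;L^2),\\
Z(\theta)\in L^2(I;H^1),\qquad K(\theta)\in L^1(I;W^{1,1}),\qquad\theta w\Delta w\in L^1(I;L^1),
\end{gather*}
such that \eqref{CH} holds a.e., $u(a)=u_a$, and
\begin{equation}\label{wheat}
\int_a^T\!\!\io\big(Q(\theta)\xi_t-\theta w\Delta w\,\xi-\nabla K(\theta)\cdot\nabla\xi\big)+\io Q(\theta_a)\xi(a)=0
\end{equation}
for all $\xi\in C^\infty(\overline\Omega\times[a,T])$ with $\xi(T)=0$.
\end{defin}
If $\theta\in C([a,T];L^2)$, then \eqref{wheat} extends to all smooth $\xi$, with $\io Q(\theta(T))\xi(T)$ on the right hand side. For $a=0$ this is the weak formulation of \cite[Def.~3.3]{MaS}.

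\subsection{Existence and nonexistence theorems}
\begin{teor}[Existence]\label{main}
Assume {\rm(A1)-(A3)}. There are $T_*\in(0,\infty]$ and a triple $(u,w,\theta)$ on $\Omega\times(0,T_*)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $T_*=\infty$ if $C_\Omega\,\ell\,(2E_0)^{2/3}<1$. In particular, if $k(s)=o(s^{10/3})$ as $s\to\infty$, then $T_*=\infty$ for all data.
\item[\rm(ii)] $(u,\theta)\in C([0,T_*);H^1\times L^2)$, $(u,\theta)(0)=(u_0,\theta_0)$, and $E(u(t),\theta(t))=E_0$ for all $t$. Moreover, $w,Z(\theta)\in L^2(0,T;H^1)$ for all $T<T_*$.
\item[\rm(iii)] For $0<a<T<T_*$, the triple is a weak solution on $[a,T]$ with data $(u(a),\theta(a))$. With $I=(a,T)$,
\begin{gather*}
u\in L^\infty(I;W^{2,4/3})\cap L^3(I;H^2),\qquad w\in L^3(I;L^\infty),\qquad\theta w^2\in L^\infty(I;L^1),\\
w^2,\,G^-(\theta)\in L^2(I;H^1),\qquad G(\theta)\in L^2(I;W^{1,6/5}),\qquad K(\theta)\in L^{10/9}(I;W^{1,10/9}).
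\end{gather*}
The entropy balance \eqref{ent} holds as an equality: for all $\zeta\in C^\infty(\overline\Omega\times[a,T])$,
\begin{equation}\label{went}
\Big[\io\theta\zeta\Big]_a^T=\int_a^T\!\!\io\Big(\theta\zeta_t+\nabla\Big(\frac{w^2}2-G(\theta)\Big)\cdot\nabla\zeta+\big(|\nabla w|^2+|\nabla Z(\theta)|^2\big)\zeta\Big).
\end{equation}
\item[\rm(iv)] If {\rm(A4)} also holds, then {\rm(iii)} is true with $a=0$.
\end{itemize}
\end{teor}

Thus the solution is global for the Fourier law $k(\theta)=k_1\theta^2$, and for \eqref{kbeta} with $0\le\beta<10/3$.

\begin{teor}[Nonexistence]\label{non}
Assume {\rm(A1)} and let $k$ be given by \eqref{kbeta} with $\beta>10/3$. There are data satisfying {\rm(A3)-(A4)}, with $\theta_0\ge1$ and $u_0$ compactly supported, for which no weak solution exists on any interval $[0,T]$.
\end{teor}

\begin{coro}\label{cor}
Assume {\rm(A1)} and let $k$ be given by \eqref{kbeta} with $\beta\ge0$. All data satisfying {\rm(A3)-(A4)} admit a weak solution on some interval $[0,T]$ if and only if $\beta\le10/3$. If $\beta<10/3$, then $T$ is arbitrary. For such data, the solution of Theorem~\ref{main} also satisfies
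\[
\log\theta\in L^2(0,T;L^2),\qquad\theta^{-1},\theta^{-2}\in L^2(0,T;H^1),\qquad\theta\in L^q(\Omega\times(0,T))\quad\text{for }1\le q<\beta+\tfrac13,
\]
and $\theta^{\beta-2}\in L^2(0,T;H^1)$ if $\beta<2$.
\end{coro}

In particular, for $\beta<2$ the solution has all the regularity listed in \cite[Thms.~3.4 and~3.5]{MaS}.

\begin{osse}
We do not know whether $T_*=\infty$ for $\beta=10/3$ and large energy. Theorem~\ref{non} concerns solutions with $\chi\in L^2(0,T;H^2)$, as in \cite{MaS}; it does not exclude solutions that have this regularity only for positive times. Uniqueness is not addressed here.
\end{osse}

\section{A priori estimates}\label{sec:est}

\subsection{The approximate system}
Let $0<\tau\le\min\{1,4/\omega^2\}$ be the time step. Set
\[
k_\tau(s)=k(s)+\tau(1+s^3),\qquad\kappa_\tau(s)=k_\tau(s)/s^2,
\]
and define $K_\tau,G_\tau,Z_\tau$ by \eqref{KGZ} with $k_\tau$ in place of $k$. Then $K_\tau$ is a $C^1$ diffeomorphism from $(0,\infty)$ onto $\mathbb R$. Choose $M_\tau\ge1$ with $\|(\theta_0-M_\tau)^+\|\le\tau$, and put
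\[
u^0=u_0,\qquad\theta^0=\min\{\theta_0,M_\tau\}+\tau .
\]
With the notation $\delta z^n=(z^n-z^{n-1})/\tau$, the scheme is, for $n\ge1$,
\begin{align}
&\delta u^n=\Delta w^n,\label{S1}\\
&\theta^nw^n=-\Delta u^n+f(u^n),\label{S2}\\
&\delta Q(\theta^n)+h^n=\Delta K_\tau(\theta^n),\qquad h^n:=\theta^nw^n\Delta w^n.\label{S3}
\end{align}

\begin{lemm}\label{solv}
Given $u^{n-1}\in H^1$ and a positive $\theta^{n-1}\in L^\infty$, system \eqref{S1}-\eqref{S3} has a solution with $u^n,w^n,K_\tau(\theta^n)\in W$.
\end{lemm}

The proof is given in Section~\ref{sec:app}. For each $\tau$ we fix a sequence of solutions. For $n\ge1$, the function $\theta^n$ belongs to $W^{1,6}$ and is bounded away from zero, which justifies the test functions used below.

\paragraph{Notation and elementary inequalities.} Constants $c$ do not depend on $\tau$ or $n$. By (A2),
\begin{align}
&K_\tau(s)\le cs^{7/3},\qquad G_\tau(s)+\kappa_\tau(s)\le cs^{4/3},\qquad Z_\tau(s)\le cs^{2/3}&&(s\ge1),\label{large}\\
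&|\log s|+K_\tau^-(s)\le cZ_\tau^-(s),\qquad sZ_\tau^-(s)\le c&&(s\le1),\label{small1}\\
&\sqrt{\kappa_\tau(s)}\le c\big(1+Z_\tau^-(s)\big),\qquad G_\tau^-(s)\le c\big(1+Z_\tau^-(s)\big)^2&&(s\le1).\label{small2}
\end{align}
For \eqref{small2}, note that for $s\le1/2$ monotonicity gives $Z_\tau^-(s)\ge\sqrt{k_\tau(s)}\int_s^{2s}r^{-2}dr=\frac12\sqrt{\kappa_\tau(s)}$; then integrate $G_\tau'=\sqrt{\kappa_\tau}\,Z_\tau'$. We also use the nonnegative convex function
\begin{equation}\label{Psi}
\Psi_\tau(s)=\int_s^\infty G_\tau^-(r)\,dr=K_\tau^-(s)-sG_\tau^-(s).
\end{equation}
If $\|\vartheta\|\le C$ and $\io\vartheta\ge1/C$, the Poincar\'e-Wirtinger inequality gives
\begin{equation}\label{poinc}
\|v\|_{H^1}\le c(C)\Big(\|\nabla v\|+\Big|\io\vartheta v\Big|\Big)\qquad\forall v\in H^1,
\end{equation}
because the mean value $\langle v\rangle$ satisfies $\langle v\rangle\io\vartheta=\io\vartheta v-\io\vartheta(v-\langle v\rangle)$.

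Finally, $J_\eps=(1-\eps\Delta)^{-1}$ is the Neumann resolvent and $A_\eps=-\Delta J_\eps=(1-J_\eps)/\eps$. The operator $J_\eps$ preserves positivity and is a contraction in every $L^p$. Moreover,
\begin{equation}\label{Jeps}
\|J_\eps v-v\|\le\eps^{1/2}\|\nabla v\|,\qquad\|J_\eps v-v\|\le c\,\eps^{1/4}\|v\|_{W^{1,3/2}} .
\end{equation}
The second bound follows by interpolation and the embedding $W^{1,3/2}\subset H^{1/2}$.

\subsection{Energy and entropy estimates}
Define the nonnegative functions
\[
\varphi^n=\frac{|w^n|^2}2+G_\tau^-(\theta^n),\qquad b^n=G_\tau^+(\theta^n),\qquad\sigma^n=|\nabla w^n|^2+|\nabla Z_\tau(\theta^n)|^2+\frac{(\theta^n-\theta^{n-1})^2}{2\tau\theta^n},
\]
and let $D^n=\io\sigma^n$. Testing \eqref{S3} by $\zeta/\theta^n$ gives the discrete entropy balance
\begin{equation}\label{dent}
\io\delta\theta^n\,\zeta=\io\nabla(\varphi^n-b^n)\cdot\nabla\zeta+\io\sigma^n\zeta\qquad\forall\zeta\in H^1 .
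\end{equation}
In particular $\io\delta\theta^n=D^n$.

By \eqref{S1}, $\|u^n-u^{n-1}\|^2\le\tau\|\nabla w^n\|\,\|\nabla(u^n-u^{n-1})\|$. Since $f'\ge-\omega$, Young's inequality yields, for $0\le\rho\le1$,
\begin{equation}\label{conv}
\io\big(-\Delta u^n+\rho f(u^n)\big)\,\delta u^n\ge\delta\io\Big(\frac12|\nabla u^n|^2+\rho F(u^n)\Big)-\frac{\omega^2\tau}8\|\nabla w^n\|^2 .
\end{equation}
Let $E^n=E(u^n,\theta^n)$. Integrating \eqref{S3} and using \eqref{conv} with $\rho=1$, we get $\delta E^n\le\omega^2\tau D^n/8$. Hence $E^n\le E^0+c\tau\io\theta^n\le E^0+c\tau\sqrt{E^n}$. As the mass is conserved, we obtain, for all $n$,
\begin{equation}\label{basic}
E^n\le E_0+c\tau,\qquad\|u^n\|_{H^1}+\|\theta^n\|\le c,\qquad\io\theta^n\ge\io\min\{\theta_0,1\}>0,\qquad\tau\sum_{n\ge1}D^n\le c .
\end{equation}

Thus \eqref{poinc} applies with $\vartheta=\theta^n$. Both $\io\theta^nw^n=\io f(u^n)$ and $\io\theta^nZ_\tau(\theta^n)$ are bounded, so
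\begin{equation}\label{wH1}
\|w^n\|_{H^1}^2+\|Z_\tau(\theta^n)\|_{H^1}^2\le c(1+D^n).
\end{equation}
Testing \eqref{S2} by $w^n$ gives $\io\theta^n|w^n|^2\le c\|w^n\|_{H^1}$. With \eqref{small1} and \eqref{Psi}, this implies
\begin{equation}\label{half}
\io\big(\theta^n\varphi^n+\Psi_\tau(\theta^n)\big)\le c(1+D^n)^{1/2}.
\end{equation}
By \eqref{large}, \eqref{small2}, \eqref{wH1} and $H^1\subset L^6$, we also have
\begin{equation}\label{phib}
\|\varphi^n\|_3+\|\varphi^n\|_{W^{1,3/2}}\le c(1+D^n),\qquad\|b^n\|_{3/2}\le c .
\end{equation}

\subsection{Behaviour near the initial time}
\begin{lemm}\label{layer}
For every $\eta>0$ there is $t_\eta>0$ such that $\|u^n-u_0\|_{H^1}+\|\theta^n-\theta_0\|\le\eta$ for all $\tau$ and all $n\ge1$ with $n\tau\le t_\eta$.
\end{lemm}
\begin{proof}
Take sequences $\tau=\tau_j$ and $n_j\ge1$ with $t_j=n_j\tau_j\to0$. It suffices to show that a subsequence of $(u^{n_j},\theta^{n_j})$ converges strongly to $(u_0,\theta_0)$. Put $m^n=\tau\sum_{i=1}^n\varphi^i$ and $B^n=\tau\sum_{i=1}^nb^i$. Summing \eqref{dent},
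\begin{equation}\label{summed}
-\io(m^n-B^n)\Delta\zeta\le\io(\theta^n-\theta^0)\zeta\qquad\forall\zeta\in W,\ \zeta\ge0 .
\end{equation}
Choose $\zeta=\tau J_\eps\varphi^n=J_\eps(m^n-m^{n-1})$ and sum over $n\le n_j$. Since $A_\eps$ is symmetric and nonnegative, \eqref{Jeps}, \eqref{basic}, \eqref{half} and \eqref{phib} give
\begin{align*}
\frac12\io m^{n_j}A_\eps m^{n_j}+\io\theta^0J_\eps m^{n_j}
&\le\tau\sum_{n=1}^{n_j}\Big(\io\theta^n\varphi^n+\|\theta^n\|\,\|J_\eps\varphi^n-\varphi^n\|+\|B^n\|_{3/2}\|A_\eps\varphi^n\|_3\Big)\\
&\le c\big(t_j^{1/2}+\eps^{1/4}+t_j/\eps\big).
\end{align*}
The functions $m^{n_j}$ are bounded in $W^{1,3/2}$, so a subsequence converges in $L^2$ to some $m\ge0$. Then
\[
\frac12\io mA_\eps m+\io\theta_0J_\eps m\le c\,\eps^{1/4}\qquad\forall\eps>0 .
\]
Both terms are nonnegative. The first does not decrease as $\eps\searrow0$, and it vanishes only if $m$ is constant. Hence $m$ is constant and $m\io\theta_0=0$, so $m=0$.

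By \eqref{summed}, any weak $L^2$ limit point $\theta_*$ of $\theta^{n_j}$ now satisfies $\theta_*\ge\theta_0\ge0$. By \eqref{S1}, $\|u^{n_j}-u_0\|_{(H^1)'}\le ct_j^{1/2}$. Therefore $u^{n_j}\rightharpoonup u_0$ in $H^1$ and $\io F(u^{n_j})\to\io F(u_0)$. The energy bound in \eqref{basic} gives
\[
\limsup_j\big(\|\theta^{n_j}\|^2+\|\nabla u^{n_j}\|^2\big)\le\|\theta_0\|^2+\|\nabla u_0\|^2\le\|\theta_*\|^2+\|\nabla u_0\|^2 .
\]
By lower semicontinuity of the norms, $\theta_*=\theta_0$ and both convergences are strong.
\end{proof}

We can now define $T_*$.
\begin{lemm}\label{Tstar}
There are $M\ge1$ and $T_*\in(0,\infty]$ such that, for all small $\tau$,
\begin{equation}\label{hot}
C_\Omega\big\|\kappa_\tau(\theta^n)\mathbf 1_{\{\theta^n>M\}}\big\|_{3/2}\le1\qquad\text{whenever }0<n\tau<T_* .
\end{equation}
If $C_\Omega\,\ell\,(2E_0)^{2/3}<1$, one can take $T_*=\infty$.
\end{lemm}
\begin{proof}
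The norm in \eqref{hot} is at most $\ell_M\|\theta^n\mathbf 1_{\{\theta^n>M\}}\|^{4/3}$, where
\[
\ell_M=\sup_{s\ge M}s^{-10/3}\big(k(s)+1+s^3\big)\longrightarrow\ell\qquad\text{as }M\to\infty .
\]
Since $\|\theta^n\|^2\le2E_0+c\tau$, the last assertion follows. In general,
\[
\|\theta^n\mathbf 1_{\{\theta^n>M\}}\|\le2\|(\theta^n-M/2)^+\|\le2\|\theta^n-\theta_0\|+2\|(\theta_0-M/2)^+\| .
\]
By Lemma~\ref{layer}, this is small if $M$ is large and $n\tau$ is small.
\end{proof}

\subsection{Key estimate}
Set $N^n=\io\big(\frac12\theta^n|w^n|^2+\Psi_\tau(\theta^n)\big)$ for $n\ge1$. Under (A4), set also $N^0=\io\big(\frac12\theta_0w_0^2+\Psi_\tau(\theta^0)\big)$. Then $N^0\le c$, because $\Psi_\tau(\theta^0)\le K^-(\theta_0)+2\tau/\theta^0\le K^-(\theta_0)+2$.

\begin{lemm}\label{key}
For small $\tau$, $n\ge2$ and $n\tau<T_*$,
\begin{equation}\label{keyin}
\delta N^n+\frac14\|\Delta w^n\|^2+\|\nabla\varphi^n\|^2+\frac12\|w^n\nabla w^n\|^2\le c(1+D^n).
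\end{equation}
Under {\rm(A4)}, this also holds for $n=1$.
\end{lemm}
\begin{proof}
Apply $\delta$ to \eqref{S2} and test by $w^n$. By \eqref{S1} and $2w^{n-1}w^n\le|w^{n-1}|^2+|w^n|^2$,
\[
\delta\io\frac12\theta^n|w^n|^2+\io\delta\theta^n\,\frac{|w^n|^2}2+\|\Delta w^n\|^2\le\io\delta f(u^n)\,w^n .
\]
By (A1), \eqref{basic} and \eqref{wH1}, the right hand side is at most
\[
c\,\big\|1+|u^n|^2+|u^{n-1}|^2\big\|_3\,\|\Delta w^n\|\,\|w^n\|_6\le\frac14\|\Delta w^n\|^2+c(1+D^n).
\]
Convexity gives $\delta\Psi_\tau(\theta^n)+G_\tau^-(\theta^n)\,\delta\theta^n\le0$. Adding, we find
\begin{equation}\label{k1}
\delta N^n+\frac34\|\Delta w^n\|^2+\io\delta\theta^n\,\varphi^n\le c(1+D^n).
\end{equation}
For $n=1$ under (A4), we use instead
\[
2\io\theta_0w_0w^1\le\io\theta_0w_0^2+\io\theta^0|w^1|^2+\io(\theta_0-M_\tau)^+|w^1|^2 .
\]
The last term is at most $\tau\|w^1\|_4^2\le c\tau(1+D^1)$, so \eqref{k1} remains true.

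Now take $\zeta=\varphi^n$ in \eqref{dent}. We have $\nabla b^n\cdot\nabla G_\tau^-(\theta^n)=0$ and $G_\tau'=\sqrt{\kappa_\tau}\,Z_\tau'$. Hence
\[
|\nabla b^n\cdot\nabla\varphi^n|\le\frac12|w^n|^2|\nabla Z_\tau(\theta^n)|^2+\frac12\kappa_\tau(\theta^n)|\nabla w^n|^2\mathbf 1_{\{\theta^n>1\}} .
\]
The first term is absorbed by $\sigma^n\varphi^n$. Thus
\[
\io\delta\theta^n\,\varphi^n\ge\|\nabla\varphi^n\|^2+\frac12\|w^n\nabla w^n\|^2-\frac12\int_{\{\theta^n>1\}}\kappa_\tau(\theta^n)|\nabla w^n|^2 .
\]
In the last integral, the set $\{1<\theta^n\le M\}$ contributes at most $cD^n$. The set $\{\theta^n>M\}$ contributes at most $\|\Delta w^n\|^2$, by \eqref{COm} and \eqref{hot}. Inserting this in \eqref{k1} proves \eqref{keyin}.
\end{proof}

\subsection{Consequences}
Let $u_\tau,w_\tau,\theta_\tau,h_\tau$ be equal to $u^n,w^n,\theta^n,h^n$ on $((n-1)\tau,n\tau]$. From now on $I=(a,T)$ with $0<a<T<T_*$; under (A4) we also allow $a=0$. The step $\tau$ is small, and constants may depend on $a$ and $T$.

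\paragraph{Regularity of $w$ and $u$.}
If $a>0$, then \eqref{basic} provides an index $n_0\ge1$ with $n_0\tau\le a/2$ and $D^{n_0}\le c/a$. By \eqref{half}, $N^{n_0}\le c$. If $a=0$, take $n_0=0$. Summing \eqref{keyin} from $n_0+1$, and using \eqref{poinc}, \eqref{wH1} and \eqref{half}, we obtain
\begin{equation}\label{b1}
\|\theta_\tau w_\tau^2\|_{L^\infty(I;L^1)}+\|w_\tau\|_{L^2(I;H^2)}+\|w_\tau^2\|_{L^2(I;H^1)}+\|G_\tau^-(\theta_\tau)\|_{L^2(I;H^1)}\le c .
\end{equation}
As in \cite{MaS}, we apply the Gagliardo-Nirenberg inequality $\|v\|_\infty^3\le c\|v\|_{H^2}\|v\|_{12}^2$ to get
\begin{equation}\label{b2}
\|w_\tau\|_{L^3(I;L^\infty)}+\|w_\tau\Delta w_\tau\|_{L^{6/5}(I;L^2)}+\|h_\tau\|_{L^{6/5}(I;L^1)}\le c .
\end{equation}
Hence $\theta_\tau w_\tau$ is bounded in $L^3(I;L^2)\cap L^\infty(I;L^{4/3})$. By \eqref{S1}, \eqref{S2} and elliptic regularity,
\begin{equation}\label{b3}
\|\delta u_\tau\|_{L^2(I;L^2)}+\|u_\tau\|_{L^3(I;H^2)}+\|u_\tau\|_{L^\infty(I;W^{2,4/3})}\le c .
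\end{equation}

\paragraph{Renormalization and heat flux.}
Let $S:[0,\infty)\to[0,1]$ be locally Lipschitz and nonincreasing, and let $H(s)=\int_0^srS(r)\,dr$. Then $H$ is a concave function of $Q$, so $\delta H(\theta^n)\ge S(\theta^n)\,\delta Q(\theta^n)$. Testing \eqref{S3} by $S(\theta^n)\zeta$, with $0\le\zeta\in H^1$, gives
\begin{equation}\label{ren}
\io\Big(\delta H(\theta^n)\,\zeta+S(\theta^n)\big(h^n\zeta+\nabla K_\tau(\theta^n)\cdot\nabla\zeta\big)\Big)\ge-\io\zeta\,\nabla S(\theta^n)\cdot\nabla K_\tau(\theta^n)\ge0 .
\end{equation}
Take $\zeta=1$. Since $0\le H\le Q$, \eqref{basic} and \eqref{b2} imply
\begin{equation}\label{BG}
\int_I\io|\nabla S(\theta_\tau)\cdot\nabla K_\tau(\theta_\tau)|\le c .
\end{equation}

Following Boccardo and Gallou\"et \cite{BG}, choose $S=(1+K_\tau^+)^{-1/7}$ and set $y=(1+K_\tau^+(\theta_\tau))^{3/7}$. Then \eqref{BG} bounds $\nabla y$ in $L^2(\Omega\times I)$, while $y\le c(1+\theta_\tau)$ by \eqref{large}. So $y$ is bounded in $L^\infty(I;L^2)\cap L^2(I;H^1)\subset L^{10/3}(\Omega\times I)$. Next,
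\[
\nabla K_\tau^+(\theta_\tau)=\tfrac73y^{4/3}\nabla y,\qquad|\nabla K_\tau^-(\theta_\tau)|\le c|\nabla Z_\tau(\theta_\tau)|,\qquad|\nabla G_\tau^+(\theta_\tau)|\le c\,\theta_\tau^{2/3}|\nabla Z_\tau(\theta_\tau)| .
\]
By H\"older's inequality, \eqref{wH1} and \eqref{b1}, we conclude that
\begin{equation}\label{b4}
\|K_\tau(\theta_\tau)\|_{L^{10/9}(I;W^{1,10/9})}+\|G_\tau(\theta_\tau)\|_{L^2(I;W^{1,6/5})}\le c .
\end{equation}

\section{Passage to the limit}\label{sec:lim}

We now prove Theorem~\ref{main}. Statement (i) is contained in Lemma~\ref{Tstar}. All limits are taken along a diagonal subsequence $\tau\to0$ that serves for all admissible $a$ and $T$.

\subsection{Limit of the Cahn-Hilliard system}
\paragraph{Pointwise convergence of $\theta$.}
Test \eqref{dent} by $J_\eps\zeta$, with $\zeta\in L^3$. By \eqref{phib} and $W\subset L^\infty$, we get $\|J_\eps\delta\theta^n\|_{3/2}\le c_\eps(1+D^n)$. For fixed $\eps$, the family $J_\eps\theta_\tau$ is therefore bounded in $BV(\Omega\times(0,T))$, hence relatively compact in $L^1(\Omega\times(0,T))$.

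For $L\ge1$, $Z_\tau'$ has a positive lower bound on $(0,L]$ that is independent of $\tau$. So $\min\{\theta_\tau,L\}$ is bounded in $L^2(0,T;H^1)$. Also $\|(\theta_\tau-L)^+\|_1\le c/L$. By \eqref{Jeps},
\[
\|\theta_\tau-J_\eps\theta_\tau\|_{L^1(\Omega\times(0,T))}\le c/L+c_L\eps^{1/2}.
\]
It follows that $\theta_\tau\to\theta$ in $L^1(\Omega\times(0,T))$, almost everywhere, and weakly-$*$ in $L^\infty(0,T;L^2)$. Moreover, there is a set $\mathcal T\subset(0,T_*)$ of full measure such that $\theta_\tau(t)\to\theta(t)$ in $L^1$, and weakly in $L^2$, for $t\in\mathcal T$.

By \eqref{small1}, \eqref{wH1} and Fatou's lemma, $\theta>0$ a.e. The functions $K_\tau,G_\tau,Z_\tau$ converge to $K,G,Z$ locally uniformly in $(0,\infty)$. Hence $K_\tau(\theta_\tau)$, $G_\tau^\pm(\theta_\tau)$ and $Z_\tau(\theta_\tau)$ converge to $K(\theta)$, $G^\pm(\theta)$ and $Z(\theta)$ almost everywhere, and weakly in the spaces given by \eqref{wH1}, \eqref{b1} and \eqref{b4}.

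\paragraph{Strong convergence of $w$.}
The functions $u_\tau$ are bounded in $L^\infty(0,T;H^1)$, and $\delta u_\tau$ is bounded in $L^2(0,T;(H^1)')$. By the Ascoli theorem, applied to the piecewise affine interpolants, $u_\tau(t)\to u(t)$ in $L^5$ uniformly in $t$, and weakly in $H^1$ for every $t$. Also, $w_\tau\rightharpoonup w$ in $L^2(0,T;H^1)$ and in $L^2(I;W)$. Since $\theta_\tau\to\theta$ in $L^2(I;L^{3/2})$, the weak limit of $\theta_\tau w_\tau$ in $L^3(I;L^2)$ is $\theta w$. Thus \eqref{CH} holds. Furthermore,
\[
\int_I\io\theta_\tau w_\tau^2=\int_I\io\big(f(u_\tau)w_\tau-u_\tau\Delta w_\tau\big)\longrightarrow\int_I\io\big(f(u)w-u\Delta w\big)=\int_I\io\theta w^2 .
\]
Expanding the square, $\int_I\io\theta_\tau(w_\tau-w)^2\to0$. As $\theta>0$ a.e., $w_\tau\to w$ in measure. By \eqref{b2} the convergence holds in $L^2(I;L^2)$. By interpolation with \eqref{b1} it holds in $L^2(I;L^\infty)$. Consequently
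\begin{equation}\label{wDw}
w_\tau\Delta w_\tau\rightharpoonup w\Delta w\qquad\text{in }L^{6/5}(I;L^2).
\end{equation}
The bounds \eqref{wH1}, \eqref{b1}-\eqref{b3} and \eqref{b4} pass to the limit. They give all the integrability properties required in Definition~\ref{def} and Theorem~\ref{main}.

\subsection{Conservation of energy}
Let $S_L(s)=\min\{1,(2-s/L)^+\}$ and $H_L(s)=\int_0^srS_L(r)\,dr$. For $t_1<t_2$ in $\mathcal T$ and $\zeta\in H^1\cap L^\infty$, define
\[
R_L(t_1,t_2;\zeta)=\Big[\io H_L(\theta)\zeta\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\io S_L(\theta)\big(\theta w\Delta w\,\zeta+\nabla K(\theta)\cdot\nabla\zeta\big).
\]
We sum \eqref{ren} with $S=S_L$, and write $\nabla K_\tau(\theta_\tau)=\sqrt{k_\tau(\theta_\tau)}\,\nabla Z_\tau(\theta_\tau)$. The factors $S_L(\theta_\tau)\theta_\tau$ and $S_L(\theta_\tau)\sqrt{k_\tau(\theta_\tau)}$ are uniformly bounded and converge a.e. Using \eqref{wDw}, we can pass to the limit. We find that $S_L(\theta)\nabla K(\theta)\in L^2(\Omega\times I)$ and
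\begin{equation}\label{Rpos}
R_L(t_1,t_2;\zeta)\ge0\qquad\text{if }\zeta\ge0 .
\end{equation}

Write $E(t)=E(u(t),\theta(t))$. We have $\theta w\Delta w=(-\Delta u+f(u))u_t$ and $u\in H^1(I;L^2)\cap L^2(I;W)$. Dominated convergence and the chain rule give
\begin{equation}\label{Rlim}
\lim_{L\to\infty}R_L(t_1,t_2;1)=E(t_2)-E(t_1).
\end{equation}
Hence $E$ is nondecreasing on $\mathcal T$. On the other hand, $E\le E_0$ on $\mathcal T$ by \eqref{basic} and lower semicontinuity. Lemma~\ref{layer} and lower semicontinuity also show that
\begin{equation}\label{init}
\|u(t)-u_0\|_{H^1}+\|\theta(t)-\theta_0\|\to0\qquad\text{as }t\to0,\ t\in\mathcal T .
\end{equation}
Therefore $E(t)=E_0$ for all $t\in\mathcal T$.

Comparing this with $E^n\le E_0+c\tau$, we see that $\|\theta_\tau(t)\|\to\|\theta(t)\|$ for $t\in\mathcal T$. Thus
\begin{equation}\label{strong}
\theta_\tau(t)\to\theta(t)\ \text{ in }L^2\quad\forall t\in\mathcal T,\qquad\theta_\tau\to\theta\ \text{ in }L^p(0,T;L^2)\quad\forall p<\infty .
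\end{equation}

\subsection{Limit of the heat equation}
\paragraph{Continuity in time.}
We use the $L^1$ contraction argument of \cite{BS}. Subtract \eqref{S3} at the steps $n+j$ and $n$, and test by monotone Lipschitz approximations of the sign of $K_\tau(\theta^{n+j})-K_\tau(\theta^n)$. Since $K_\tau$ and $Q$ are both strictly increasing, this gives
\[
\|Q(\theta^{n+j})-Q(\theta^n)\|_1\le\|Q(\theta^{n+j-1})-Q(\theta^{n-1})\|_1+\tau\big(\|h^{n+j}\|_1+\|h^n\|_1\big).
\]
Let $t<t'$ belong to $\mathcal T\cap I$, and let $0<r<t-a$. Choose $n$ and $j$ so that $t$ lies in the step $n$ and $t'$ in the step $n+j$. Iterate the inequality back to the step containing $s\in(t-r,t)$, and average over $s$. By \eqref{b2} and \eqref{strong}, the limit $\tau\to0$ yields
\[
\|Q(\theta(t'))-Q(\theta(t))\|_1\le\frac1r\int_{t-r}^t\|Q(\theta(s+t'-t))-Q(\theta(s))\|_1\,ds+cr^{1/6}.
\]
Translations are continuous in $L^1$. Hence $t\mapsto Q(\theta(t))\in L^1$ is uniformly continuous on the intersection of $\mathcal T$ with any compact subinterval of $I$. Since $|s-s'|^2\le2|Q(s)-Q(s')|$ for $s,s'\ge0$, the function $\theta|_{\mathcal T}$ extends to an element of $C((0,T_*);L^2)$.

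Also, $u\in H^1(I;L^2)\cap L^2(I;W)\subset C(\overline I;H^1)$. Together with \eqref{init}, this proves (ii). By continuity, \eqref{Rpos} and \eqref{Rlim} hold for all $0<t_1<t_2<T_*$.

\paragraph{Weak formulation.}
By \eqref{wDw} and \eqref{strong} with $p=6$, we have $h_\tau\rightharpoonup\theta w\Delta w$ and $Q(\theta_\tau)\to Q(\theta)$ in $L^1(\Omega\times I)$. By \eqref{b4}, $\nabla K_\tau(\theta_\tau)\rightharpoonup\nabla K(\theta)$. Testing \eqref{S3} and summing by parts in time, we obtain \eqref{wheat} for $\xi\in C_c^\infty(\overline\Omega\times I)$. The general case follows by a cutoff in time, because $\theta\in C([a,T];L^2)$.

\subsection{Limit of the balance of entropy}
We pass to the limit in \eqref{dent}, using weak lower semicontinuity for the quadratic terms. For $0\le\zeta\in C_c^\infty(\overline\Omega\times I)$, this gives \eqref{went} with $\ge$ in place of $=$. The defect is thus a nonnegative measure. To show that it vanishes, it is enough to prove that
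\begin{equation}\label{rev}
\Big[\io\theta\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\io\big(|\nabla w|^2+|\nabla Z(\theta)|^2\big)\qquad\text{for }0<t_1<t_2<T_* .
\end{equation}

We use a one-sided chain rule, as in \cite{AL}. For $0<\eta<1$ and $L\ge1/\eta$, let
\[
\psi(s)=\max\big\{\eta,\min\{1/s,1/\eta\}\big\},\qquad P_L(s)=\int_0^s\psi(r)H_L'(r)\,dr .
\]
As $\psi$ is nonincreasing, $P_L(s')-P_L(s)\le\psi(s)\big(H_L(s')-H_L(s)\big)$ for all $s,s'>0$. For a.e.\ $t$, the function $\zeta^t=\psi(\theta(t))$ belongs to $H^1$, since it is a Lipschitz function of $Z(\theta(t))$. Applying \eqref{Rpos} to $\eta^{-1}-\zeta^t\ge0$, we get, for small $d>0$,
\[
\Big[\io P_L(\theta)\Big]_t^{t+d}\le\frac1\eta R_L(t,t+d;1)-\int_t^{t+d}\!\!\io S_L(\theta)\big(\theta w\Delta w\,\zeta^t+\nabla K(\theta)\cdot\nabla\zeta^t\big).
\]
Divide by $d$, integrate over $t\in(t_1,t_2)$, and let $d\to0$. The quantity $R_L(t,t+d;1)$ is the increment of a continuous function of time. The time averages of $S_L(\theta)\nabla K(\theta)$ and $S_L(\theta)\theta w\Delta w$ converge in $L^2$ and $L^1$ of space-time, respectively. Hence
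\[
\Big[\io P_L(\theta)\Big]_{t_1}^{t_2}\le\frac1\eta R_L(t_1,t_2;1)+\int_{t_1}^{t_2}\!\!\io\Big(\mathbf 1_{\{\eta<\theta<1/\eta\}}|\nabla Z(\theta)|^2-S_L(\theta)\,\theta\psi(\theta)\,w\Delta w\Big).
\]
Let first $L\to\infty$. The term $R_L$ tends to zero by \eqref{Rlim} and conservation of energy. Then let $\eta\to0$. Since $s\psi(s)\to1$ and $0\le s\psi(s)\le1+s$, dominated convergence gives \eqref{rev}.

A cutoff in time now yields \eqref{went} for all smooth $\zeta$. This completes the proof of Theorem~\ref{main}.\qed

\paragraph{Proof of Corollary~\ref{cor}.}
In view of Theorems~\ref{main} and~\ref{non}, only the additional regularity needs a proof. For $k$ as in \eqref{kbeta},
\[
\theta^{-2}\le c\big(1+G^-(\theta)\big),\qquad|\nabla\theta^{-1}|+|\nabla\theta^{-2}|\le c\big(|\nabla G^-(\theta)|+|\nabla Z(\theta)|\big).
\]
If $\beta<2$, the same bounds hold for $\theta^{\beta-2}$ and its gradient. Also, $|\log\theta|\le\theta+\theta^{-1}$.

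The $L^q$ bound is trivial if $\beta\le1$. Otherwise, let $0<\eps<\beta-1$ and take $S(s)=\min\{1,s^{-\eps}\}$ in \eqref{BG}. Then $y=\max\{\theta_\tau,1\}^{(\beta-1-\eps)/2}$ is bounded in $L^2(0,T;H^1)$. The claim follows from $\io\theta_\tau^{\beta+1/3-\eps}\le\|y\|_6^2\,\|\theta_\tau\|^{4/3}$.\qed

\section{Solvability of the approximate system}\label{sec:app}

We prove Lemma~\ref{solv} by the Leray-Schauder theorem \cite[Thm.~11.6]{GT}, in the following form. Let $X$ be a Banach space and let $\Phi:[0,1]\times X\to X$ be continuous and compact, with $\Phi(0,\cdot)$ constant. If the fixed points of $\Phi(\rho,\cdot)$ are bounded uniformly in $\rho$, then $\Phi(1,\cdot)$ has a fixed point.

Write $\hat u=u^{n-1}$ and $\hat\theta=\theta^{n-1}$. In this section constants may depend on $\tau,\hat u,\hat\theta$, but not on $\rho$. With $\theta=K_\tau^{-1}(v)$ and $\vartheta=\rho\theta+1-\rho$, consider
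\begin{align}
&u-\hat u=\tau\Delta w,\qquad\vartheta w=-\Delta u+\rho f(u),\label{H1}\\
&(1-\rho)v-\tau\Delta v=g:=-\rho\big(Q(\theta)-Q(\hat\theta)+\theta w(u-\hat u)\big).\label{H2}
\end{align}
For $\rho=1$ this is \eqref{S1}-\eqref{S3}.

\paragraph{The fixed point map.}
Let $X=H^1\times C(\overline\Omega)$. Given $(\bar u,\bar v)\in X$, put $\bar\theta=K_\tau^{-1}(\bar v)$ and $\bar\vartheta=\rho\bar\theta+1-\rho$. These functions are continuous and positive on $\overline\Omega$. By the Lax-Milgram lemma, there is a unique $u\in W$ such that
\[
\io(u-\hat u)\zeta=\tau\io w\Delta\zeta\quad\forall\zeta\in W,\qquad\text{where }w:=\frac{-\Delta u+\rho f(\bar u)}{\bar\vartheta}.
\]
As the Neumann Laplacian is self-adjoint, $w\in W$ and $\tau\Delta w=u-\hat u$. Next, let $v\in W$ solve
\[
v-\tau\Delta v=\rho\bar v-\rho\big(Q(\bar\theta)-Q(\hat\theta)+\bar\theta w(u-\hat u)\big).
\]
The map $\Phi(\rho,\bar u,\bar v)=(u,v)$ is continuous, and it sends bounded sets to bounded subsets of $W\times W$. So it is compact. It is constant for $\rho=0$, and its fixed points solve \eqref{H1}-\eqref{H2}.

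\paragraph{Bounds for the fixed points.}
Test \eqref{H2} by $1-1/\theta$. The left hand side gives a nonnegative contribution, since $v$ has the sign of $\theta-1$. On the right hand side we use
\[
\frac{Q(\theta)-Q(\hat\theta)}\theta\le\theta-\hat\theta,\qquad\rho\io(\theta-1)w(u-\hat u)=\io\big(-\Delta u+\rho f(u)\big)(u-\hat u)+\tau\|\nabla w\|^2 .
\]
By \eqref{conv} and $\omega^2\tau\le4$,
\[
\rho\io\big(Q(\theta)-\theta\big)+\frac12\|\nabla u\|^2+\frac\tau2\|\nabla w\|^2\le c .
\]
Since $\io u=\io\hat u$, we get $\rho\|\theta\|^2+\|u\|_{H^1}+\|\nabla w\|\le c$.

Testing \eqref{H2} by $1/\theta$ gives $(1-\rho)\io v/\theta+\rho\io(\theta-\hat\theta)\ge0$. If $\rho\ge1/2$, then \eqref{large} and H\"older's inequality imply
\[
\io\hat\theta\le\io\theta+c\io\theta^{4/3}\le\io\theta+c\Big(\io\theta\Big)^{2/3}.
\]
So $1/c\le\io\theta\le c$ in this case. Therefore \eqref{poinc} applies to $\vartheta$ for every $\rho\in[0,1]$. As $\io\vartheta w=\rho\io f(u)$, we obtain $\|w\|_{H^1}\le c$.

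The term $\tau s^3$ in $k_\tau$ ensures that $\theta^2\le c(1+v^+)$. Hence
\[
\|g\|_1\le c,\qquad\|g\|\le c(1+\|\theta\|_\infty)\le c(1+\|v\|_\infty)^{1/2}.
\]
Testing \eqref{H2} by $-\Delta v$, we find $\max v-\min v\le c\|\Delta v\|\le c(1+\|v\|_\infty)^{1/2}$.

Finally, $|v|\le c$ at some point of $\overline\Omega$. For $\rho\le1/2$ this follows from $(1-\rho)\io v=\io g$. For $\rho\ge1/2$ it holds at a point where $\theta$ equals its mean value. Thus $\|v\|_\infty\le c$, and Lemma~\ref{solv} is proved.\qed

\section{Sharpness of the exponent}\label{sec:sharp}

We prove Theorem~\ref{non}. The data contain a sequence of small hot spots. If $\beta>10/3$, each spot cools down before $u$ has time to change, and this makes $w=(f(u)-\Delta u)/\theta$ too large.

Put $p=\beta-1>7/3$. Then $\frac32+\frac5{2p}<3-\frac1p$, so we can fix $\eps\in(0,1/4)$ with
\begin{equation}\label{expo}
\Big(\frac52+3\eps\Big)\Big(\frac12+\frac1p\Big)+\frac14+\eps<3-\frac{1+\eps}p .
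\end{equation}

\paragraph{The data.}
Let $B_j=B(x_j,r_j)$, with $r_j=2^{-j}$ and $j\ge j_0$, be disjoint balls in a fixed compact subset of $\Omega$. Choose a nonzero $U\in C_c^\infty(B(0,1))$, and set
\[
u_0=\sum_jr_j^{-1/4+\eps}\,U\Big(\frac{x-x_j}{r_j}\Big),\qquad\theta_0=1+\sum_jr_j^{-3/2+\eps}\,\mathbf 1_{B_j}.
\]
Then
\[
\|\nabla u_0\|^2\le c\sum_jr_j^{1/2+2\eps},\qquad\|\theta_0-1\|^2\le c\sum_jr_j^{2\eps},\qquad\io\frac{|\Delta u_0|^2}{\theta_0}\le c\sum_jr_j^\eps .
\]
These sums are finite and $f(u_0)\in L^2$, so (A3)-(A4) hold. Suppose that $(u,w,\theta)$ is a weak solution on $[0,T]$ with these data.

\paragraph{An upper bound for the temperature.}
Let $\eta\ge0$ be smooth, with $\eta=1$ on $[0,T/2]$ and $\eta(T)=0$. Put $V=\int_0^T\eta K(\theta)\,dt$. By \eqref{wheat}, $\Delta V\in L^1(\Omega)$. Thus $V$ is the sum of a harmonic function and the Newtonian potential of an integrable function, and $V\in L^q_{\rm loc}(\Omega)$ for all $q<3$. We have $\theta^p\le c(1+K^+(\theta))$ and $K^-(\theta)\le cZ^-(\theta)\in L^2(0,T;L^6)$. H\"older's inequality, with $q$ close to $3$, gives
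\begin{equation}\label{upper}
\int_0^{T/2}\!\!\int_{B_j}\theta^p\le c\,r_j^{2-\eps}.
\end{equation}

\paragraph{A lower bound for the temperature.}
The function $\Delta U$ is nonzero and has zero integral, so it takes both signs. Choose nonnegative $\phi_\pm\in C_c^\infty(B(0,1))$ with $-\int U\Delta\phi_\pm=\pm1$, and let $\phi_{j,\pm}(x)=\phi_\pm((x-x_j)/r_j)$. Then
\[
-\io u_0\Delta\phi_{j,\pm}=\pm r_j^{3/4+\eps}.
\]
By Definition~\ref{def}, $\|u(t)-u_0\|\le ct^{1/2}$ and $\|f(u(t))\|\le c$. Hence \eqref{CH} yields, for a.e.\ $t$,
\[
\pm\io\theta(t)w(t)\phi_{j,\pm}\ge r_j^{3/4+\eps}-ct^{1/2}r_j^{-1/2}-cr_j^{3/2}.
\]
Let $t_j=r_j^{5/2+3\eps}$. For large $j$ and $t<t_j$, the right hand side is at least $\frac12r_j^{3/4+\eps}$. In particular, $w(t)$ changes sign in $B_j$. The embedding $H^2\subset C^{0,1/2}(\overline\Omega)$ then gives $|w(t)|\le cr_j^{1/2}\|w(t)\|_{H^2}$ on $B_j$. Therefore
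\begin{equation}\label{lower}
r_j^{1/4+\eps}\le c\,\|w(t)\|_{H^2}\int_{B_j}\theta(t)\qquad\text{for a.e. }t\in(0,t_j).
\end{equation}

\paragraph{Conclusion.}
For large $j$, integrate \eqref{lower} over $(0,t_j)$. Since $p>2$, H\"older's inequality and \eqref{upper} give
\[
t_j\,r_j^{1/4+\eps}\le c\,\|w\|_{L^2(0,T;H^2)}\;t_j^{1/2-1/p}\;r_j^{3-3/p}\;r_j^{(2-\eps)/p}.
\]
That is, $t_j^{1/2+1/p}\,r_j^{1/4+\eps}\le c\,r_j^{3-(1+\eps)/p}$. As $j\to\infty$, this contradicts \eqref{expo}. Theorem~\ref{non} is proved.\qed

\end{document}
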